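\documentclass[12pt]{article}
\usepackage{amsfonts,amsmath,amssymb}
\def\R{\mathbb{R}}
\def\Z{\mathbb{Z}}
\def\Q{\mathbb{Q}}
\def\e{\varepsilon}
\def\vi{\varphi}
\def\cN{{\cal N}}
\def\dist{\mathop{\rm dist}\nolimits}
\def\proof{\noindent{\bf Proof \hspace{2mm}}}
\def\qed{\hfill{\em q.e.d.}\par\medskip}
\newcommand{\beq}{\begin{equation}}
\newcommand{\eeq}{\end{equation}}
\newtheorem{teo}{Theorem}[section]
\newtheorem{prop}[teo]{Proposition}
\newtheorem{lemma}[teo]{Lemma}
\newtheorem{cor}[teo]{Corollary}
\newtheorem{rem}[teo]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title{Positive bound states for asymptotically periodic Schr\"odinger equations in exterior domains}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

{\small {\sc \noindent Abstract} -
We study the equation $-\Delta u+V(x)u=b(x)u^{p-1}$ in $\R^N$ or in an exterior domain, $N\ge2$. The exponent $p$ is subcritical, $b$ is periodic and $V$ approaches a periodic potential $V_\infty$ at infinity. When $V\ge V_\infty$ and the convergence is fast, we find a positive solution for every periodic background and every exterior domain, although in general there is no ground state. No uniqueness or nondegeneracy is required of the limit problem. Compactly supported perturbations of any sign are also treated. Finally, if some point is not the center of mass of a ground state of the limit problem, neither a sign nor a decay rate is needed.}

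\section{Introduction and main results}

We look for solutions of
$$
(P)\quad\left\{\begin{array}{ll}
-\Delta u+V(x)\,u=b(x)\,u^{p-1}&\mbox{in }\Omega,\\[1mm]
u>0&\mbox{in }\Omega,\\[1mm]
u\in H^1_0(\Omega),
\end{array}\right.
$$
where $N\ge 2$, $p>2$, $p<\frac{2N}{N-2}$ if $N\ge3$, and $\Omega\subseteq\R^N$ is a connected open set whose complement is bounded, possibly empty. Our standing assumptions are
\beq\label{H}
\left\{\begin{array}{l}
V_\infty\mbox{ is H\"older continuous},\quad V,b\in L^\infty(\R^N),\quad \inf b>0,\\[1mm]
V_\infty\mbox{ and }b\mbox{ are $\Z^N$-periodic},\quad V(x)-V_\infty(x)\to0\mbox{ as }|x|\to\infty,\\[1mm]
-\Delta+V_\infty\mbox{ is coercive on }H^1(\R^N),\quad -\Delta+V\mbox{ is coercive on }H^1_0(\Omega).
\end{array}\right.
\eeq
The solutions of $(P)$ are the nonzero critical points of
$$
E(u)=\frac12\int_\Omega(|\nabla u|^2+Vu^2)\,dx-\frac1p\int_\Omega b\,u_+^p\,dx,\qquad u\in H^1_0(\Omega).
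$$
They describe standing waves in a periodic medium, such as a photonic crystal, which contains an obstacle or a localized defect (see \cite{P}). Compactness can be lost through translations, and this loss is governed by the limit problem
$$
(P_\infty)\qquad -\Delta u+V_\infty(x)\,u=b(x)\,u^{p-1},\qquad u>0,\qquad u\in H^1(\R^N).
$$
Problem $(P_\infty)$ has ground states, that is, minimizers of the energy on the Nehari manifold. We denote their set by $K$ and their energy by $m$. Problem $(P)$ has a ground state if $\Omega=\R^N$ and $V\le V_\infty$, while an obstacle or a repulsive defect prevents the infimum from being attained (see \cite{BM,P} and references therein).

For constant $V_\infty$ and $b$ the second situation is classical. A solution at a higher level was found by Benci and Cerami \cite{BC} for small obstacles, by Bahri and Li \cite{BLi} in $\R^N$, and by Bahri and Lions \cite{BL} in every exterior domain, under exponential decay conditions. These proofs use the fact that the solutions of $(P_\infty)$ are exactly the translates of one function \cite{Kw}. This gives the Palais-Smale condition between the levels $m$ and $2m$, and it provides a copy of $\R^N$ made of ground states on which to build the min-max. Extensions to other nonlinearities, such as \cite{CM}, keep uniqueness as a hypothesis.

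In a periodic medium neither ingredient is available. The set $K$ is unknown, and $(P_\infty)$ may have solutions with energy in $(m,2m)$. The multibump theory of Coti Zelati and Rabinowitz \cite{CR} has been extended to asymptotically periodic equations in \cite{AL,Mo}, but it requires the low energy solutions of the periodic problem to be finitely or countably many, up to translations. Generic existence results are proved in \cite{ACM}. As far as we know, solvability of $(P)$ for an arbitrary periodic background has remained open, even when $V=V_\infty$ and $\Omega$ is the exterior of a ball.

Our first result replaces countability by a much weaker condition, which involves only the ground states.

\begin{teo}\label{T1}
Assume (\ref{H}), and suppose that some point of $\R^N$ is not the center of mass $\int x\,w^2dx/\int w^2dx$ of any $w\in K$. Then either $(P)$ has a ground state, or it has infinitely many solutions, with energies decreasing to $m$.
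\end{teo}

The next two theorems make no assumption at all on the solutions of $(P_\infty)$. Decay is measured by the norm
$$
d(x)=\max\{k\cdot x\ :\ -\Delta\psi+V_\infty\psi=0\mbox{ has a positive solution with }e^{-k\cdot y}\psi(y)\mbox{ periodic}\}.
$$
If $V_\infty$ is constant, then $d(x)=\sqrt{V_\infty}\,|x|$. Our main result is the following.

\begin{teo}\label{T2}
Assume (\ref{H}), $V\ge V_\infty$ and
\beq\label{dec}
\int_{\R^N}|V-V_\infty|\,(1+|x|)^{\frac{N-1}2}e^{2d(x)}\,dx<\infty.
\eeq
Then $(P)$ has a solution $u$ with $m\le E(u)<2m$. If $V\not\equiv V_\infty$ or $\R^N\setminus\Omega$ has positive measure, there is no ground state and $E(u)>m$.
\end{teo}

For compactly supported defects the sign condition can be dropped, except possibly at the threshold where the ground state disappears.

\begin{teo}\label{T3}
Assume (\ref{H}) and let $V-V_\infty$ have compact support. Let $\chi\ge0$ be bounded, compactly supported and not a.e. zero in $\Omega$. Then problem $(P)$ with potential $V+t\chi$ has a solution for every $t\ge0$, with at most one exception.
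\end{teo}

Two arguments take the place of uniqueness. First, if $(P)$ has no solution with energy close to $m$, the gradient flow of $E$ forces the compactly supported cohomology of $K$ to be finite dimensional. By periodicity $K$ must then cover $\R^N$ in a topologically stable way, so it can replace the family of translates. Second, we do not try to restore the Palais-Smale condition. We show that a repulsive defect gives a \L ojasiewicz inequality {\em below} each critical level at infinity, and we use a min-max level which is approached from below.

Section 2 collects notations and preliminary facts. Section 3 contains the one-sided \L ojasiewicz inequality. Theorem \ref{T1} is proved in Section 4, and Theorems \ref{T2} and \ref{T3} in Section 5.

\section{Notations and preliminary results}

We adopt the following conventions.
{\small
\begin{itemize}
\item Integrals are over $\R^N$ unless otherwise stated, and functions in $H^1_0(\Omega)$ are extended by zero.
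\item $(u,v)=\int(\nabla u\cdot\nabla v+V_\infty uv)$ and $(u,v)_V=\int(\nabla u\cdot\nabla v+Vuv)$ are the scalar products of $H^1(\R^N)$ and $H^1_0(\Omega)$. The norms are $\|\cdot\|$ and $\|\cdot\|_V$.
\item $B_r$ is the ball of radius $r$ centered at $0$. We fix $r>2$ with $\R^N\setminus\Omega\subset B_{r-2}$, and a smooth $\vartheta:\R^N\to[0,1]$ equal to $0$ in $B_{r-1}$ and to $1$ outside $B_r$.
\item $q=\frac p{p-1}$, $\kappa=\frac12-\frac1p$ and $M=m/\kappa$.
\item $C$ is a positive constant that may change from line to line.
\end{itemize}}

The Nehari manifold $\cN=\{u\in H^1_0(\Omega)\setminus\{0\}:E'(u)[u]=0\}$ is a closed $C^2$ hypersurface. We write $\nabla E$ for the gradient of $E|_{\cN}$. Its norm is equivalent to that of $E'$ on every sublevel
$$
E^\ell=\{u\in\cN:E(u)\le\ell\}.
$$
If $u_+\ne0$, there is a unique positive multiple $\Pi u$ of $u$ in $\cN$, and
\beq\label{Q}
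E(\Pi u)=\kappa\,Q(u)^{\frac p{p-2}},\qquad Q(u)=\frac{\|u\|_V^2}{(\int b\,u_+^p)^{2/p}}.
\eeq
Set $m_V=\inf_{\cN}E>0$. Translating compactly supported functions to infinity gives $m_V\le m$. All this applies to $(P_\infty)$, whose functional we call $E_\infty$.

\subsection{Green operators}

Let $G_\infty$ and $G$ be the inverses of $-\Delta+V_\infty$ on $H^1(\R^N)$ and of $-\Delta+V$ on $H^1_0(\Omega)$. Both preserve positivity. Put
$$
\Theta=G_\infty-G,\qquad \omega(f)=\int f\,\Theta f.
$$
If $U=G_\infty f$, expanding the square shows that
\beq\label{om}
\omega(f)=\min_{\vi\in H^1_0(\Omega)}\Big\{\|U-\vi\|^2+\int(V-V_\infty)\vi^2\Big\},
\eeq
with the minimum attained at $\vi=Gf$. The choice $\vi=\vartheta U$ gives
\beq\label{om2}
\omega(f)\le\|(1-\vartheta)U\|^2+\int|V-V_\infty|\,U^2.
\eeq
For positive $f\in L^q(\R^N)$, H\"older's inequality applied to $\|Gf\|_V^2=\int f\,Gf$ yields
\beq\label{dual}
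Q(Gf)\le\frac{\left(\int b^{1-q}f^q\right)^{2/q}}{\int f\,G_\infty f-\omega(f)}.
\eeq

Let
$$
g(x)=(1+|x|)^{-\frac{N-1}2}e^{-d(x)},\qquad\mbox{so that}\qquad g(x-y)\,g(y)\le g(x).
$$
We use the following consequence of the asymptotic formula of Murata and Tsuchida for the kernel of $G_\infty$.

\begin{prop}[\cite{MT}]\label{PMT}
For $|x-y|\ge1$ we have $C^{-1}g(x-y)\le G_\infty(x,y)\le Cg(x-y)$. If $|y_n|\to\infty$ and $y_n/|y_n|\to e$, then $G_\infty(\cdot,y_n)/G_\infty(0,y_n)$ converges locally uniformly to a positive solution $\psi_e$ of $-\Delta\psi+V_\infty\psi=0$, which depends only on $e$.
\end{prop}

\begin{lemma}\label{Ldec}
$a)$ Let $|f|\le e^{-sd}$. Then $|G_\infty f|\le C_se^{-sd}$ if $0<s<1$, and $|G_\infty f|\le C_sg$ if $s>1$.

$b)$ Every solution $w$ of $(P_\infty)$ satisfies $C^{-1}g\le w\le Cg$. Every $\phi\in H^1(\R^N)$ in the kernel of
$$
L_w=-\Delta+V_\infty-(p-1)\,b\,w^{p-2}
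$$
satisfies $|\phi|\le Cg$.
\end{lemma}

\proof
The region $|x-y|<1$ contributes at most $Ce^{-sd(x)}$ to $|G_\infty f(x)|$. On its complement use $e^{-sd(y)}\le e^{-sd(x)}e^{sd(x-y)}$ if $s<1$, and $g(x-y)\le g(x)/g(y)$ if $s>1$. This proves $a)$.

By elliptic regularity $w$ is bounded and vanishes at infinity. Thus $w$ and $\phi$ are eigenfunctions, with eigenvalue $0$, of Schr\"odinger operators with positive essential spectrum. Hence they are bounded by $Ce^{-sd}$ for some $s>0$ (see \cite{Ag}). Now apply $a)$ repeatedly to
$$
w=G_\infty(bw^{p-1}),\qquad\phi=(p-1)G_\infty(bw^{p-2}\phi).
$$
After finitely many steps we get the upper bounds. The lower bound follows by restricting the integral representing $w$ to a ball.
\qed

\subsection{Barycenter and Palais-Smale sequences}

For $u\in H^1(\R^N)$ with $u_+\neq0$, define $\beta(u)\in\R^N$ by
$$
\int\tanh(x_i-\beta_i(u))\,b\,u_+^p\,dx=0,\qquad i=1,\ldots,N.
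$$
The map $\beta$ is of class $C^1$. Moreover $\beta(tu)=\beta(u)$ for $t>0$, and $\beta(u(\cdot-z))=\beta(u)+z$ for $z\in\Z^N$.

\begin{lemma}\label{Lbar}
Let $\ell<2m_V$. There exist $\rho,\sigma,L>0$ such that every $u\in E^\ell$ satisfies
$$
\int_{|x-\beta(u)|<\rho}b\,u_+^p\ge\Big(\frac12+\sigma\Big)\int b\,u_+^p,\qquad\|\beta'(u)\|\le L.
$$
\end{lemma}

\proof
Take $\alpha\in C_0^\infty((0,1)^N,[0,\frac\pi2])$ equal to $\frac\pi2$ on a set of measure $1-\e$. Put
$$
\chi_j(x)=\sin\alpha\Big(\frac{x-y}R-j\Big),\qquad s_j=\frac{\int b(\chi_ju)_+^p}{\int b\,u_+^p},\qquad j\in\Z^N.
$$
Averaging over $y$, we can choose it so that $\sum s_j\ge1-\e$. The functions $\chi_j$ and $(1-\sum\chi_j^2)^{1/2}$ form a smooth quadratic partition of unity, hence
$$
\sum\|\chi_ju\|_V^2\le(1+C_\e R^{-2})\|u\|_V^2.
$$
It follows that
$$
(1+C_\e R^{-2})\,Q(u)\ge\inf Q\cdot\sum s_j^{2/p}\ge\inf Q\cdot(1-\e)(\max s_j)^{-\frac{p-2}p}.
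$$
By (\ref{Q}), $Q(u)\le(\ell/m_V)^{(p-2)/p}\inf Q$. Since $m_V/\ell>\frac12$, for $\e$ small and $R$ large we obtain $\max s_j\ge\frac12+\sigma$, with $\sigma>0$ independent of $u$. So some cube of side $R$ carries this fraction of $\int bu_+^p$.

Choose $T$ with $(\frac12+\sigma)\tanh T>\frac12-\sigma$. Then $\beta_i(u)$ lies within distance $T$ of the $i$-th projection of that cube, which proves the first claim. The first claim bounds from below the denominator in
$$
\beta_i'(u)[v]=\frac{p\int\tanh(x_i-\beta_i(u))\,b\,u_+^{p-1}v}{\int\cosh^{-2}(x_i-\beta_i(u))\,b\,u_+^p},
$$
and the second claim follows.
\qed

\begin{prop}\label{PS}
Let $u_n\in\cN$ satisfy $E(u_n)\to c<2m_V$ and $\nabla E(u_n)\to0$. Then, up to a subsequence:

$a)$ if $\beta(u_n)$ is bounded, $u_n$ converges to a solution of $(P)$;

$b)$ if $|\beta(u_n)|\to\infty$, there are $z_n\in\Z^N$ with $|z_n|\to\infty$ such that $u_n(\cdot+z_n)$ converges in $H^1(\R^N)$ to a solution $w$ of $(P_\infty)$, and $E_\infty(w)=c$.
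\end{prop}

\proof
Let $z_n=0$ in case $a)$, and let $z_n$ be a lattice point nearest to $\beta(u_n)$ in case $b)$. By Lemma \ref{Lbar}, a weak limit $w$ of $u_n(\cdot+z_n)$ satisfies $\int bw_+^p>c/(2\kappa)$. It solves $(P)$ or $(P_\infty)$, respectively.

Put $v_n=u_n-w$ in case $a)$ and $v_n=u_n-\vartheta\,w(\cdot-z_n)$ in case $b)$. By weak convergence and the Brezis-Lieb Lemma, both $\|v_n\|_V^2$ and $\int b(v_n)_+^p$ tend to
$$
t=\frac c\kappa-\int bw^p<\frac{m_V}\kappa.
$$
If $t>0$, then (\ref{Q}) applied to $v_n$ gives $m_V\le\kappa t$, which is false. Hence $v_n\to0$.
\qed

Apply Ekeland's principle and Proposition \ref{PS} to $(P_\infty)$. We find that $K\neq\emptyset$ and that $K/\Z^N$ is compact. Therefore $\beta:K\to\R^N$ is proper, and there is $\delta_0>0$ such that
\beq\label{uc}
w\in K,\quad\|u-w\|\le\delta_0\quad\Longrightarrow\quad|\beta(u)-\beta(w)|\le1.
\eeq
In the same way, if $(P)$ has no ground state, then $m_V=m$ and
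\beq\label{min}
u_n\in\cN,\quad E(u_n)\to m\quad\Longrightarrow\quad\dist(u_n,K)\to0,\quad|\beta(u_n)|\to\infty.
\eeq

For $\sigma>0$, let $\eta^\sigma_t$ be the flow on $\cN$ of the field $-\nabla E/\max\{\sigma,\|\nabla E\|_V\}$. Its speed is at most $1$, so it is defined for all $t\ge0$.

\section{A \L ojasiewicz inequality at infinity}

We begin with a Lyapunov-Schmidt reduction in the spirit of Simon \cite{Si}. As in \cite{FS}, the power becomes analytic in a weighted space adapted to a positive solution.

Fix a solution $w$ of $(P_\infty)$. Choose a basis $\phi_1,\ldots,\phi_k$ of $\ker L_w$, possibly empty, with $\int bw^{p-2}\phi_i\phi_j=\delta_{ij}$, and set $\zeta_j=bw^{p-2}\phi_j$. Testing with $\phi_j$ we see that, for $\vi\in H^1(\R^N)$ and $\lambda\in\R^k$,
\beq\label{inj}
L_w\vi=\sum\lambda_j\zeta_j,\quad\int\zeta_j\vi=0\ \ \forall j\quad\Longrightarrow\quad\lambda=0,\quad\vi=0.
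\eeq

\begin{lemma}\label{Lred}
For $\xi$ near $0\in\R^k$ there are $f_\xi$, $U_\xi=G_\infty f_\xi$ and $\lambda(\xi)\in\R^k$, analytic in $\xi$, such that $U_0=w$, $\lambda(0)=0$ and
\beq\label{red}
f_\xi=b\,U_\xi^{p-1}+\sum\lambda_j(\xi)\zeta_j,\qquad\int\zeta_j(U_\xi-w)=\xi_j.
\eeq
Uniformly in $\xi$, the quotients $U_\xi/g$ and $f_\xi/g^{p-1}$ lie between two positive constants, and
$$
|\partial_jU_\xi|\le Cg,\qquad|\partial_jf_\xi|\le Cg^{p-1}\qquad(\partial_j=\partial/\partial\xi_j).
$$
The function $h(\xi)=E_\infty(U_\xi)$ is analytic, $\nabla h=\lambda$, and for some $\mu\in(0,1]$
\beq\label{loj}
|h(\xi)-h(0)|\le C|\lambda(\xi)|^{1+\mu}.
\eeq
\end{lemma}

\proof
Fix $s\in(1,p-1)$ and let $Y=\{f:e^{sd}f\in L^\infty(\R^N)\}$. By Lemma \ref{Ldec}, $f\mapsto G_\infty f/w$ is bounded from $Y$ to $L^\infty$. The binomial series then shows that
$$
{\cal F}(f,\lambda)=\Big(f-b(G_\infty f)^{p-1}-\sum\lambda_j\zeta_j,\ \Big(\int\zeta_j(G_\infty f-w)\Big)_j\Big)
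$$
is an analytic map into $Y\times\R^k$, near the point $(bw^{p-1},0)\in Y\times\R^k$.

The operator $f\mapsto bw^{p-2}G_\infty f$ is compact on $Y$. Indeed, for $f$ in the unit ball the functions $G_\infty f$ are locally equicontinuous, and the images are bounded by $Cg^{p-1}=o(e^{-sd})$. So the differential of $\cal F$ at that point is a compact perturbation of the identity. It is injective by (\ref{inj}), hence invertible. We set $(f_\xi,\lambda(\xi))={\cal F}^{-1}(0,\xi)$.

The bounds for $U_\xi$ and $\partial_jU_\xi$ follow from Lemma \ref{Ldec}, and those for $f_\xi$ and $\partial_jf_\xi$ then follow from (\ref{red}). The function $h$ is analytic by the same binomial expansion, and
$$
\partial_jh=\sum_i\lambda_i\int\zeta_i\,\partial_jU_\xi=\lambda_j.
$$
Thus (\ref{loj}) is the gradient inequality of \L ojasiewicz \cite{Lo} for $h$.
\qed

Write $g_z=g(\cdot-z)$. We call problem $(P)$ {\em repulsive} if for every $A\ge1$ there is $C$ with the following property: whenever $z\in\Z^N$ is large enough, $A^{-1}g_z^{p-1}\le f\le Ag_z^{p-1}$ and $|\tilde f|\le Ag_z^{p-1}$, we have
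\beq\label{rep}
\|\Theta\tilde f\|^2+\int g_z^{p-1}|\Theta\tilde f|\le C\,\omega(f).
\eeq

\begin{lemma}\label{Lrep}
Problem $(P)$ is repulsive in each of the following cases:

$a)$ $V\ge V_\infty$;

$b)$ $V=V_0+\chi$, where $\chi$ is as in Theorem \ref{T3}, $V_0$ satisfies (\ref{H}), $V_0-V_\infty$ has compact support and $m_{V_0}=m$.
\end{lemma}

\proof
In case $a)$, $\Theta$ preserves positivity by the maximum principle, so $|\Theta\tilde f|\le A^2\Theta f$. This bounds the integral in (\ref{rep}). By (\ref{om}), we also have $\|\Theta\tilde f\|^2\le\omega(\tilde f)\le A^4\omega(f)$.

In case $b)$, enlarge $r$ so that $V=V_0=V_\infty$ outside $B_r$. Writing $\vi=\vartheta U-v$ in (\ref{om}), we get $\omega(f)=T_V(U)$, where
$$
T_V(U)=\min_{v\in H^1_0(\Omega)}\Big\{\|(1-\vartheta)U+v\|^2+\int(V-V_\infty)(\vartheta U-v)^2\Big\}.
$$
This is a bounded quadratic form of $U\in H^1(B_r)$. The minimizer $v(U)$ depends linearly and continuously on $U$, and $\Theta f=(1-\vartheta)U+v(U)$.

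By Lemma \ref{Ldec} and interior estimates, $\|G_\infty\tilde f\|_{H^1(B_r)}\le Cg(z)$. Hence $\|\Theta\tilde f\|\le Cg(z)$. By polarization, $\int f'\,\Theta\tilde f\le Cg(z)^2$ whenever $|f'|\le g_z^{p-1}$. So the left hand side of (\ref{rep}) is at most $Cg(z)^2$, and it remains to show that $\omega(f)/g(z)^2$ has a positive lower bound.

Take sequences $z_n$, $f_n$ as in the definition, with $|z_n|\to\infty$ and $z_n/|z_n|\to e$, and let $U_n=G_\infty f_n$. Then $U_n(0)$ is comparable to $g(z_n)$. On a fixed ball, the part of $f_n$ lying in $\{|y-z_n|>\rho\}$ contributes at most $\e(\rho)g(z_n)$ to $U_n$, where $\e(\rho)\to0$ as $\rho\to\infty$, by Lemma \ref{Ldec}. Thus Proposition \ref{PMT} and interior estimates give
$$
U_n/U_n(0)\to\psi_e\quad\mbox{in }H^1_{\rm loc}(\R^N),\qquad\omega(f_n)/U_n(0)^2\to T_V(\psi_e).
$$
We must prove that $T_V(\psi_e)>0$.

The same limits hold for $V_0$ and for the sources $b\,w(\cdot-z_n)^{p-1}$, with $w\in K$. For them (\ref{dual}) reads
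$$
M^{2/q-1}\le\frac{M^{2/q}}{M-\omega},
$$
because $m_{V_0}=m$ and $\frac2q-1=\frac{p-2}p$. Hence $\omega\ge0$, and so $T_{V_0}(\psi_e)\ge0$. It follows that
$$
T_V(\psi_e)\ge\int\chi\,\vi^2,\qquad\vi=\vartheta\psi_e-v(\psi_e).
$$
The function $\vi$ is the local limit of $Gf_n/U_n(0)$, so it is a nonnegative solution of $-\Delta\vi+V\vi=0$ in $\Omega$. It is not identically zero, since $\psi_e\notin H^1(\R^N)$ by coercivity. Therefore $\vi>0$ in $\Omega$ and $T_V(\psi_e)>0$.
\qed

\begin{prop}\label{Pkey}
Let $(P)$ be repulsive. Let $u_n\in H^1_0(\Omega)$ and $z_n\in\Z^N$ be such that $|z_n|\to\infty$, $e_n:=\|E'(u_n)\|\to0$, and $u_n(\cdot+z_n)$ converges in $H^1(\R^N)$ to a solution $w$ of $(P_\infty)$. Then there are $C,\mu>0$ such that, for large $n$,
$$
E(u_n)\ge E_\infty(w)-C\,e_n^{1+\mu}.
$$
\end{prop}

\proof
We move the origin to $z_n$, keep the same letters for the translated objects, and omit the index $n$. Thus $u\to w$, while the obstacle and the defect go to infinity. Let $\xi_j=\int\zeta_j(u-w)$ and
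$$
U=U_\xi,\quad f=f_\xi,\quad\lambda=\lambda(\xi),\quad\omega=\omega(f),\quad\theta=\Theta f,\quad\theta_j=\Theta\partial_jf.
$$
Then $U\to w$ and $\lambda\to0$. By (\ref{rep}) and (\ref{om2}),
\beq\label{th}
\|\theta\|^2+\|\theta_j\|^2+\int g^{p-1}(|\theta|+|\theta_j|)\le C\omega\to0.
\eeq
H\"older's inequality gives
$$
\int U^{p-2}\theta^2\le\Big(\int U^{p-1}|\theta|\Big)^{\frac{p-2}{p-1}}\Big(\int|\theta|^p\Big)^{\frac1{p-1}}.
$$
Hence, with $\nu=\frac{p-2}{2p-2}\in(0,\frac12)$,
\beq\label{D}
D:=\int(U^{p-2}\theta^2+|\theta|^p)\le C\omega^{1+\nu}.
\eeq
Put $\tilde U=Gf=U-\theta$ and $\vi=u-\tilde U$. Then $\vi\in H^1_0(\Omega)$ and $\vi\to0$.

\medskip\noindent\underline{Estimate of $\vi$}: for $v\in H^1_0(\Omega)$ we have
$$
E'(u)[v]=(\vi,v)_V+\sum\lambda_j\int\zeta_jv-\int b(u_+^{p-1}-\tilde U_+^{p-1})v+\int b(U^{p-1}-\tilde U_+^{p-1})v.
$$
The last term is $O(D^{1/2})\|v\|$. Since $u$ and $\tilde U$ both tend to $w$, we obtain
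\beq\label{lin}
(\vi,v)_V-(p-1)\int bw^{p-2}\vi v+\sum\lambda_j\int\zeta_jv=\Big(O\big(e+\omega^{\frac{1+\nu}2}\big)+o(\|\vi\|)\Big)\|v\|.
\eeq
Moreover $\int\zeta_j\vi=\int\zeta_j\theta=O(\omega)$. We claim that
\beq\label{phi}
t:=\|\vi\|+|\lambda|\le C\big(e+\omega^{\frac{1+\nu}2}\big).
\eeq
Otherwise, along a subsequence, $t>0$ and $(e+\omega^{\frac{1+\nu}2})/t\to0$. We can assume $\vi/t\rightharpoonup\bar\vi$ and $\lambda/t\to\bar\lambda$. Taking $v\in C_0^\infty(\R^N)$ in (\ref{lin}) and using (\ref{inj}), we get $\bar\vi=0$ and $\bar\lambda=0$. Then $\int bw^{p-2}(\vi/t)^2\to0$, and (\ref{lin}) with $v=\vi$ gives $\|\vi\|/t\to0$. This contradicts the definition of $t$.

\medskip\noindent\underline{Estimate of $\lambda$}: let $v=u-U=\vi-\theta$. Then $\int\zeta_iv=0$ for all $i$, and $\|v\|^2\le C(e^2+\omega)$. Differentiating (\ref{red}) and using $\int U\partial_jf=\int f\partial_jU$, we find
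$$
\int u\,\partial_jf=\lambda_j+\int b\big(U^{p-1}+(p-1)U^{p-2}v\big)\partial_jU.
$$
Since $G\partial_jf=\partial_jU-\theta_j$, it follows that
$$
E'(u)[G\partial_jf]=\lambda_j-\int b\,{\cal R}\,\partial_jU+\int b\,u_+^{p-1}\theta_j,
$$
where ${\cal R}=u_+^{p-1}-U^{p-1}-(p-1)U^{p-2}v$.

The left hand side is $O(e)$. Considering separately $|v|\le U/2$ and $|v|>U/2$, we see that $|{\cal R}|\,U\le C(U^{p-2}v^2+|v|^p)$. As $|\partial_jU|\le CU$, the first integral is $O(\|v\|^2)$. The second is $O(\omega+\|v\|^2)$, by (\ref{th}) and the inequality $u_+^{p-1}\le C(U^{p-1}+|v|^{p-1})$. Therefore
\beq\label{lam}
|\lambda|\le C(e+\omega).
\eeq

\medskip\noindent\underline{Estimate of $E(u)$}: by (\ref{red}) and (\ref{th}), $\int bU^{p-1}\theta=\omega+O(|\lambda|\omega)$. So (\ref{D}) gives
$$
E(\tilde U)=\frac12\int f\tilde U-\frac1p\int b\,\tilde U_+^p=h(\xi)-\frac\omega2+\int bU^{p-1}\theta+O(D)=h(\xi)+\frac\omega2+o(\omega).
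$$
By Taylor's formula and (\ref{phi}),
$$
E(u)-E(\tilde U)=O(e\|\vi\|+\|\vi\|^2)=O(e^2)+o(\omega).
$$
Together with (\ref{loj}) and (\ref{lam}), this yields
$$
E(u)\ge E_\infty(w)+\frac\omega2+o(\omega)-C(e+\omega)^{1+\mu}-Ce^2\ge E_\infty(w)-Ce^{1+\mu}
$$
for large $n$.
\qed

\begin{cor}\label{CK}
$a)$ $K$ is locally homeomorphic to a real analytic subset of a Euclidean space.

$b)$ $C^{-1}g(\cdot-\beta(w))\le w\le Cg(\cdot-\beta(w))$ for all $w\in K$, with $C$ independent of $w$.

$c)$ For some $\e_0\in(0,m)$, no solution of $(P_\infty)$ has energy in $(m,m+\e_0]$.
\end{cor}

\proof
Problem $(P_\infty)$ is itself repulsive, with $\Theta=0$. Apply (\ref{phi}), with $e=\omega=0$, to far translates of a sequence of its solutions converging to $w$. We deduce that the solutions near $w$ are exactly the functions $U_\xi$ with $\lambda(\xi)=0$. By (\ref{loj}) they all have the same energy as $w$. This proves $a)$. Claim $b)$ follows from Lemma \ref{Lred} and the compactness of $K/\Z^N$, and claim $c)$ from Proposition \ref{PS}.
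\qed

\section{Bound states near the ground state level}

Throughout this section, $H^*_c$ is \v Cech cohomology with compact supports and rational coefficients. Analytic sets can be triangulated \cite{Lo2}, so $K$ is locally a finite dimensional polyhedron. We need two standard consequences.

First, if $O\subset K$ is open and relatively compact, then the map $H_c^*(O)\to H_c^*(K)$ has finite rank (Wilder's finiteness theorem, see \cite[Section II.17]{Br}).

Second, $K/\Z^N$ is a compact absolute neighbourhood retract, so it is a retract of a neighbourhood in the metric space $(H^1(\R^N)\setminus\{0\})/\Z^N$. On a small neighbourhood the retraction is close to the identity, hence it can be lifted. Taking (\ref{uc}) into account, we obtain $\delta\in(0,\delta_0)$ and a retraction
\beq\label{pi}
\pi:\{u:\dist(u,K)<\delta\}\longrightarrow K,\qquad|\beta(\pi(u))-\beta(u)|\le1.
\eeq

The next lemma is a variant of Milnor's duality argument for infinite cyclic coverings \cite{Mi}.

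\begin{lemma}\label{Ltop}
If $H_c^*(K)$ is finite dimensional, then
\beq\label{S}
\mbox{every continuous }\tilde\beta:K\to\R^N\mbox{ with }\sup_K|\tilde\beta-\beta|<\infty\mbox{ is onto.}
\eeq
\end{lemma}

\proof
Such a map $\tilde\beta$ is properly homotopic to $\beta$. If it is not onto, it misses a ball, and so it induces the zero map on $H_c^N(\R^N)$. It therefore suffices to prove that $\beta^*:H_c^N(\R^N)\to H_c^N(K)$ is injective.

Let $\Lambda_j=\Q[t_j,t_j^{-1}]$, with field of fractions $F_j$. Let $\Lambda=\Lambda_1\otimes\cdots\otimes\Lambda_N$ be the group ring of $\Z^N$. Every $\Lambda$-module defines a local system on the torus $T=\R^N/\Z^N$. We pull it back to $\bar K=K/\Z^N$ by the map induced by $\beta$. Then
$$
H_c^*(\R^N)=H^*(T;\Lambda),\qquad H_c^*(K)=H^*(\bar K;\Lambda).
$$
Set $M_0=\Lambda$ and
$$
M_j=(F_1/\Lambda_1)\otimes\cdots\otimes(F_j/\Lambda_j)\otimes\Lambda_{j+1}\otimes\cdots\otimes\Lambda_N.
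$$
There are exact sequences
$$
0\longrightarrow M_{j-1}\longrightarrow M_{j-1}\otimes_{\Lambda_j}F_j\longrightarrow M_j\longrightarrow0.
$$

Let $X$ be $T$ or $\bar K$, and suppose that $H^*(X;M_{j-1})$ is finite dimensional, as it is for $j=1$. Then it is a torsion $\Lambda_j$-module. The cohomology of a compact space commutes with direct limits of coefficients, and hence with localization. So the middle module has zero cohomology, and the connecting maps
$$
H^i(X;M_j)\longrightarrow H^{i+1}(X;M_{j-1})
$$
are isomorphisms. By induction we get $H^0(X;M_N)\cong H^N(X;\Lambda)$, compatibly with $\beta^*$. Finally, $H^0(T;M_N)\to H^0(\bar K;M_N)$ is injective, because a nonzero section of a local system on $T$ vanishes nowhere.
\qed

\begin{prop}\label{Psweep}
Suppose that $(P)$ has no ground state and that, for some $\e>0$, it has no solution with energy in $(m,m+\e]$. Then (\ref{S}) holds.
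\end{prop}

\proof
By (\ref{min}) we can decrease $\e$ so that $\e\le\e_0$ and $E^{m+\e}$ lies in the domain of $\pi$. By Proposition \ref{PS} and Corollary \ref{CK} $c)$, $\|\nabla E\|_V$ has a positive lower bound on $\{m+\e'\le E\le m+\e\}$ for every $\e'>0$. Hence
\beq\label{flow}
E(\eta^1_t(u))\to m\quad\mbox{as }t\to\infty,\quad\mbox{uniformly for }u\in E^{m+\e}.
\eeq

For $w\in K$ set $\iota(w)=\Pi(\vartheta w)$. As $|\beta(w)|\to\infty$, we have $\|\iota(w)-w\|\to0$ and $E(\iota(w))\to m$. So, if $R$ is large, $\|\iota(w)-w\|<\delta$ and $\iota(w)\in E^{m+\e}$ for all $w$ in the closed set
$$
A=\{w\in K:|\beta(w)|\ge R\}.
$$
Define ${\cal H}:A\times[0,\infty)\to K$ by
$$
{\cal H}(w,t)=\left\{\begin{array}{ll}
\pi\big((1-t)w+t\,\iota(w)\big)&\mbox{if }0\le t\le1,\\[1mm]
\pi\big(\eta^1_{t-1}(\iota(w))\big)&\mbox{if }t\ge1.
\end{array}\right.
$$

This map is proper. Indeed, let $|\beta(w_n)|+t_n\to\infty$. If $t_n\le1$, then $|\beta({\cal H}(w_n,t_n))|\to\infty$ by (\ref{uc}) and (\ref{pi}). If $t_n\ge1$, then $E(\eta^1_{t_n-1}(\iota(w_n)))\to m$, by (\ref{flow}) and the monotonicity of $E$ along the flow. The same conclusion then follows from (\ref{min}) and (\ref{pi}).

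Thus the inclusion $A\subset K$ factors, by proper maps, through $A\times[0,\infty)$. Since $H_c^*(A\times[0,\infty))=0$, the second arrow in the exact sequence
$$
H_c^*(K\setminus A)\longrightarrow H_c^*(K)\longrightarrow H_c^*(A)
$$
is zero. The first arrow is therefore onto, and it has finite rank because $K\setminus A$ is relatively compact. Now apply Lemma \ref{Ltop}.
\qed

\noindent{\bf Proof of Theorem \ref{T1}\hspace{2mm}}
By Corollary \ref{CK} $b)$, the center of mass is continuous on $K$ and stays at bounded distance from $\beta$. It is not onto, so (\ref{S}) fails. If $(P)$ has no ground state, Proposition \ref{Psweep} gives a solution with energy in $(m,m+\e]$ for every $\e>0$.
\qed

\section{Existence of a bound state in every periodic medium}

\subsection{Energy estimates}

We map the whole of $K$ into $\cN$ below the level $2m$, using the attraction between two positive bumps as in \cite{BLi}. One bump is fixed at distance $R$ from the origin, and the other runs over the sphere of radius $2R$ around it. This configuration is used in \cite{LM} (see also \cite{CM}); here distances are measured by $d$.

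\begin{lemma}\label{L2m}
Assume (\ref{dec}). There is a continuous map $\gamma_0:K\to\cN$ such that
$$
\sup_KE\circ\gamma_0<2m,\qquad\sup_K|\beta\circ\gamma_0-\beta|<\infty.
$$
\end{lemma}

\proof
Fix $w_0\in K$ such that $R=d(y_0)$ is large, where $y_0=\beta(w_0)$. For $w\in K$ write $y=\beta(w)$ and set
$$
s=\min\{1,(2R+1-d(y-y_0))_+\},\qquad F=(1-s)\,bw^{p-1}+s\,bw_0^{p-1},\qquad\gamma_0(w)=\Pi(GF).
$$
The map $\gamma_0$ is continuous. If $s<1$, then $d(y)\ge R$. If $0<s<1$, then $2R\le d(y-y_0)\le2R+1$.

For large $|y|$ we have $s=0$, and $F-(-\Delta+V)(\vartheta w)\to0$ in $H^{-1}$ as $|y|\to\infty$. Hence $\|GF-w\|\to0$, and $\beta\circ\gamma_0-\beta$ is bounded by (\ref{uc}).

It remains to estimate the terms in (\ref{dual}). Let $\delta_R=R^{-\frac{N-1}2}e^{-2R}$. By Corollary \ref{CK} $b)$, the estimates below are uniform in $w$ as $R\to\infty$.

\medskip\noindent\underline{Estimate of $\omega(F)$}: testing $(P_\infty)$ with $(1-\vartheta)^2w$ gives $\|(1-\vartheta)w\|^2\le C\int_{B_r}w^2$. Put $W=\mathbf{1}_{B_r}+|V-V_\infty|$. Then
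$$
\int Ww^2\le C\,\frac{e^{-2d(y)}}{(1+|y|)^{\frac{N-1}2}}\int\frac{W(x)\,(1+|x|)^{\frac{N-1}2}e^{2d(x)}}{(1+|x-y|)^{\frac{N-1}2}}\,dx.
$$
Since $N\ge2$, the last integral tends to $0$ as $|y|\to\infty$, by (\ref{dec}) and dominated convergence. The same applies to $w_0$. As $G_\infty F=(1-s)w+sw_0$, (\ref{om2}) yields $\omega(F)\le o(\delta_R)$.

\medskip\noindent\underline{Estimate of $\int F\,G_\infty F$}: when $0<s<1$, integrating over the unit ball centered at $y$ gives $\int bw^{p-1}w_0\ge c_1M\delta_R$, with $c_1>0$. Thus
$$
\int F\,G_\infty F\ge M\big[(1-s)^2+s^2+2c_1s(1-s)\delta_R\big].
$$

\medskip\noindent\underline{Estimate of $\int b^{1-q}F^q$}: since $q<2$, we have $(a_1+a_2)^q\le a_1^q+a_2^q+2(a_1a_2)^{q/2}$ for $a_1,a_2\ge0$. Fix $\tau\in(1,p/2)$. When $0<s<1$, the triangle inequality for $d$ gives
$$
\int(ww_0)^{p/2}\le Ce^{-2\tau R}\int e^{-(p/2-\tau)d(x-y)}dx=o(\delta_R).
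$$
Hence
$$
\int b^{1-q}F^q\le M\big[(1-s)^q+s^q\big]+o(\delta_R).
$$

\medskip
Substituting in (\ref{dual}), we obtain
$$
Q(GF)\le M^{\frac{p-2}p}\,\frac{[(1-s)^q+s^q]^{2/q}+o(\delta_R)}{(1-s)^2+s^2+2c_1s(1-s)\delta_R-o(\delta_R)}.
$$
Now $[(1-s)^q+s^q]^{2/q}\le2^{\frac{p-2}p}[(1-s)^2+s^2]$, with equality only for $s=\frac12$. For $|s-\frac12|\ge\frac14$ this inequality has a fixed margin. For $|s-\frac12|\le\frac14$ the term containing $c_1$ dominates the errors. So for a fixed large $R$ we have $\sup_KQ(GF)<(2M)^{\frac{p-2}p}$, and (\ref{Q}) concludes the proof.
\qed

\subsection{Proof of Theorems \ref{T2} and \ref{T3}}

\begin{prop}\label{Pmain}
If $(P)$ is repulsive and (\ref{dec}) holds, then $(P)$ has a solution with energy less than $2m$.
\end{prop}

\proof
Suppose that there is no such solution. Then there is no ground state, so $m_V=m$, and (\ref{S}) holds by Proposition \ref{Psweep}.

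Let $\ell=\sup_KE\circ\gamma_0<2m$. Let $\Gamma$ be the set of continuous maps $\gamma:K\to E^\ell$ for which $\beta\circ\gamma-\beta$ is bounded, so that $\gamma_0\in\Gamma$. For $R>0$ define
$$
c_R=\inf_{\gamma\in\Gamma}\ \max\{E(\gamma(w))\ :\ w\in K,\ |\beta(\gamma(w))|\le R\}.
$$
The maximum is taken over a compact set, which is nonempty by (\ref{S}). The numbers $c_R$ are nondecreasing in $R$ and lie in $[m,\ell]$. Let $c=\lim_{R\to\infty}c_R$.

By Lemma \ref{Lbar},
\beq\label{move}
|\beta(\eta^\sigma_t(u))-\beta(u)|\le Lt\qquad\forall u\in E^\ell,\quad\forall t\ge0,\quad\forall\sigma>0.
\eeq
In particular, $\eta_t^\sigma\circ\gamma\in\Gamma$ whenever $\gamma\in\Gamma$.

We first show that
\beq\label{strict}
c_R<c\qquad\forall R>0.
\eeq
By Proposition \ref{PS} $a)$, there is $\sigma>0$ such that $\|\nabla E\|_V\ge\sigma$ on $E^\ell\cap\{|\beta|\le R+L\}$. If $u\in E^\ell$ and $|\beta(\eta_1^\sigma(u))|\le R$, then by (\ref{move}) the trajectory of $u$ stays in this set for $0\le t\le1$. Hence $E(\eta_1^\sigma(u))\le E(u)-\sigma$. This gives $c_R\le c_{R+L}-\sigma$, and (\ref{strict}) follows.

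Next, we claim that there exist $\e,\alpha\in(0,1)$ such that
\beq\label{below}
u\in\cN,\quad c-\e\le E(u)<c\quad\Longrightarrow\quad\|\nabla E(u)\|_V\ge(c-E(u))^\alpha.
\eeq
If not, there are $u_n\in\cN$ such that $a_n:=c-E(u_n)\in(0,\frac1n]$ and $\|\nabla E(u_n)\|_V<a_n^{1-1/n}$. This is a Palais-Smale sequence, and only case $b)$ of Proposition \ref{PS} can occur. Along a subsequence, Proposition \ref{Pkey} gives
$$
a_n\le C\,a_n^{(1+\mu)(1-1/n)},
$$
which is impossible for large $n$.

Now put $T=\e^{1-\alpha}/(1-\alpha)$ and fix $R>0$. By (\ref{strict}) there are $\gamma\in\Gamma$ and $c'<c$ such that $E(\gamma(w))\le c'$ whenever $|\beta(\gamma(w))|\le R+LT$. Let $\sigma=(c-c')^\alpha$. By (\ref{below}), in the region $\{c-\e\le E\le c'\}$ the flow $\eta^\sigma$ has unit speed, and
$$
\frac{\rm d}{{\rm d}t}\,(c-E)^{1-\alpha}\ge1-\alpha
$$
along its trajectories. Therefore $\eta^\sigma_T$ maps $E^{c'}$ into $E^{c-\e}$.

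If $|\beta(\eta_T^\sigma(\gamma(w)))|\le R$, then $|\beta(\gamma(w))|\le R+LT$ by (\ref{move}). It follows that $E(\eta_T^\sigma(\gamma(w)))\le c-\e$. So $c_R\le c-\e$ for every $R$, contrary to the definition of $c$.
\qed

\noindent{\bf Proof of Theorem \ref{T2}\hspace{2mm}}
A solution with energy less than $2m$ exists by Lemma \ref{Lrep} $a)$ and Proposition \ref{Pmain}. Since $V\ge V_\infty$, (\ref{Q}) gives $m_V=m$. If $u\in\cN$ has energy $m$, then $\int(V-V_\infty)u^2=0$ and $u\in K$, so $u>0$ a.e. in $\R^N$. This forces $V=V_\infty$ a.e. and $\R^N\setminus\Omega$ to be a null set.
\qed

\noindent{\bf Proof of Theorem \ref{T3}\hspace{2mm}}
The function $t\mapsto m_{V+t\chi}$ is nondecreasing and does not exceed $m$. Let
$$
t_*=\inf\{t\ge0:m_{V+t\chi}=m\}\in[0,\infty].
$$
For $t<t_*$ we have $m_{V+t\chi}<m$, so a ground state exists. For $t>t_*$, choose $t'\in(t_*,t)$. Lemma \ref{Lrep} $b)$, with $V_0=V+t'\chi$ and $(t-t')\chi$ in place of $\chi$, shows that the problem is repulsive. Proposition \ref{Pmain} then gives a solution.
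\qed

\begin{rem}
{\em The condition $N\ge2$ is essential in the estimate of $\omega(F)$, and the conclusion of Theorem \ref{T2} fails on the line. Indeed, with constant coefficients there is no nontrivial solution outside an interval, as the first integral of the equation shows.}
\end{rem}

\begin{rem}
{\em For constant $V_\infty$ and $b$, the theorem of Bahri and Lions \cite{BL} allows perturbations of any sign with any exponential rate. We do not obtain this for all periodic media, and we do not know whether the exceptional value in Theorem \ref{T3} can occur. By Theorem \ref{T1}, both questions concern only media which have a ground state centered at every point of $\R^N$.}
\end{rem}

\end{document}
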